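# All-order corrections to $G_2$-holonomy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the deformation of $G_2$-holonomy backgrounds by the full derivative expansion of M-theory or type IIA string theory. We assume only that the effective action is local, has the usual bosonic symmetries and is locally supersymmetric. The corrected Killing spinor equation is then equivalent, after a local change of variables, to the closure of a three-form and a four-form. We solve these conditions to all orders on compact, asymptotically conical and asymptotically locally conical $G_2$ manifolds. In cohomogeneity one this proves the first-order "RG-type" equations conjectured by Frolov and Tseytlin. In the new variables the Bryant–Salamon metric on $S^3\times R^4$ is uncorrected to all orders. For the metric of Brandhuber et al. we obtain the $R^4$ correction in closed form and show that no local redefinition removes it.

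## 1. Introduction

Non-compact spaces of special holonomy enter many dualities between string theory and gauge theory, with the radial coordinate playing the role of an energy scale. In supergravity their radial evolution is of first order, as an RG flow should be. Higher-derivative terms in the effective action appear to spoil this property.

Frolov and Tseytlin [1] conjectured that it survives. They proposed that the functions $\varphi^a$ describing a supersymmetric background obey
$$
\dot\varphi^a=V^a(\varphi)+\sum_{k\ge6}\ell^k J^a_k(\varphi). \tag{1.1}
$$
Here $V$ is the supergravity flow, $\ell$ is the string or Planck length, and the sources contain no derivatives. They verified this at order $\ell^6$ for conifolds and for a class of $G_2$ metrics. They solved the resulting equations explicitly for the BSGPP metric [2], and by numerical matching of series for the BGGG metric [3].

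The obstacle to a general proof is that the corrected Killing spinor equation is overdetermined, so it need not have solutions. Lü, Pope, Stelle and Townsend [4] established its integrability at order $\ell^6$ for general $G_2$ backgrounds and solved further examples. For Calabi–Yau spaces the Kähler structure gives an all-order argument [5].

The strongest $G_2$ result we know is due to Becker, Robbins and Witten [6]. They constructed an all-order solution on a *compact* manifold, *provided* that a certain four-form and five-form are exact at each order. They argued from low-energy effective field theory that supersymmetry is unbroken. They obtained the exactness itself from a Kaluza–Klein superfield description, which they describe as somewhat speculative. The extension to non-compact spaces was left as an expectation.

Starting from the premise of [1], that the corrected action has a deformed local supersymmetry, we prove the following.

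1. The forms of [6] are exact to all orders, with primitives that are local in the fields (Theorem 1).
2. A supersymmetric solution exists to all orders on every complete $G_2$ manifold with positive injectivity radius and quadratic curvature decay (Theorem 2).
3. In cohomogeneity one this solution obeys (1.1). For the $G_2$ ansatz of [1] there is a scheme in which one source function suffices at all orders.
4. In that scheme the BSGPP metric is exact. The $R^4$ correction to the BGGG metric is elementary and contains a scheme-independent logarithm.

The premise is spelled out in section 2.1. We assume it, and do not derive it from the world-sheet. All series in $\ell$ are formal, and we make no claim about convergence or non-perturbative effects.

Several ingredients are borrowed. The classical equations for spinor bilinears are those of [7]. The idea of deriving such equations from the local supersymmetry algebra appears in [8]. We also use the Killing spinor identities of [9] and a lemma of Wald [10]. The closed corrected three-form was anticipated in [6], and section 3.1 adapts the linear analysis of that paper to complete manifolds. Closed forms in other higher-derivative theories are studied in [11].

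Section 2 derives the closure equations and section 3 solves them. Section 4 treats the metrics of [2,3]. Three auxiliary facts are proved in Appendix A.

## 2. String corrections to the supersymmetry conditions

### 2.1. Effective action

We use 11-d notation, with metric $g$, three-form $\mathcal C$, $G=d\mathcal C$ and gravitino $\Psi$. Type IIA fields are regarded as 11-d fields independent of $x^3$. In that case we require only 10-d covariance, RR gauge invariance and the reflection of $x^3$, which is $(-1)^{F_L}$.

By *local* we mean a series in $\ell$ whose coefficients are covariant polynomials in curvatures, field strengths, spinors and their derivatives. The $\ell^k$ term carries $k$ additional derivatives. In type IIA the coefficients may depend smoothly on the dilaton and polynomially on its derivatives. We assume:

**(a)** The action equals the supergravity action up to $O(\ell^6)$. It is local apart from the terms $\mathcal C\wedge G\wedge G$ and $\mathcal C\wedge X_8$, where $X_8$ is a combination of Pontryagin forms. It is invariant under parity, i.e. a reflection combined with $\mathcal C\to-\mathcal C$.

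**(b)** It is invariant under local, parity-covariant transformations
$$
\delta\Psi=\mathcal D\epsilon+O(\Psi^2),\qquad \delta g=N_g(\epsilon,\Psi)+O(\Psi^3),\qquad \delta\mathcal C=N_{\mathcal C}(\epsilon,\Psi)+O(\Psi^3),
$$
which equal the supergravity transformations up to $O(\ell^6)$.

**(c)** These close on shell. That is, on a bosonic solution and for any commuting $\epsilon$,
$$
N_g(\epsilon,\mathcal D\epsilon)=\mathcal L_{\hat K}g,\qquad N_{\mathcal C}(\epsilon,\mathcal D\epsilon)=i_{\hat K}G+d\hat\Omega . \tag{2.1}
$$
The parameters $\hat K,\hat\Omega$ are local and quadratic in $\epsilon$. Up to normalization and $O(\ell^6)$ terms, they are the first two of the bilinears
$$
K=\bar\epsilon\,\Gamma_{(1)}\epsilon,\qquad \Omega=\bar\epsilon\,\Gamma_{(2)}\epsilon,\qquad \Sigma=\bar\epsilon\,\Gamma_{(5)}\epsilon .
$$

As usual, "on shell" means up to local multiples of the field equations and their derivatives. The explicit form of the corrections is not needed until section 4.3.

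### 2.2. Ansatz and spinor bilinears

All fields will be independent of $x^0,\dots,x^3$. The background is
$$
ds^2=e^{2p}ds^2_{1,2}+e^{2q}(dx^3)^2+ds^2(M^7),\qquad \mathcal C=0,\qquad \epsilon=\zeta\otimes\eta . \tag{2.2}
$$
Here $\zeta\in R^4$ is constant and $\eta$ is a real spinor on $M$. We take real matrices $\Gamma_\mu=\gamma_\mu\otimes1$ and $\Gamma_a=\gamma_5\otimes\tau_a$, with $\gamma_5=\gamma_{0123}$ and $\tau_a$ antisymmetric.

The 7-d metric and $\pm\eta/|\eta|$ are equivalent to a $G_2$ three-form $\phi$. The fields $p,q,|\eta|,\phi$ are series in $\ell$. At $\ell=0$ we have $p=q=0$, $|\eta|=1$, and $\phi=\phi_0$ is torsion-free.

The background is invariant under the group $\mathbb G$ generated by the Lorentz transformations of $R^{1,2}$ and the reflections of $x^1,x^2,x^3$. This group acts only on $\zeta$, the reflections acting as $\gamma_1,\gamma_2,\gamma_3$.

Put $\chi=\mathcal D\epsilon$. The map $\zeta\mapsto\chi$ commutes with $\mathbb G$. Inspection of the sixteen products of $\gamma$-matrices then shows that its frame components have the form
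$$
\chi_a=\zeta\otimes\lambda_a,\qquad \chi_i=\gamma_i\gamma_5\zeta\otimes\lambda\quad(i=0,1,2),\qquad \chi_3=\gamma_3\gamma_5\zeta\otimes\lambda' . \tag{2.3}
$$
In the uncorrected case $\chi=\nabla\epsilon$, and
$$
\lambda_a=\nabla_a\eta,\qquad \lambda=\tfrac12\partial_ap\,\tau^a\eta,\qquad \lambda'=\tfrac12\partial_aq\,\tau^a\eta . \tag{2.4}
$$

Fix a generic $\zeta$. Up to non-zero constants, the components $K^0$, $K^3$, $\Omega_{01}$, $\Sigma_{01abc}$, $\Sigma_{0abcd}$ are
$$
F=|\eta|^2\,\big(e^{-p},\ e^{-q},\ e^{2p},\ e^{2p}\phi,\ e^{p}*\phi\big). \tag{2.5}
$$
By the Leibniz rule, $\mathcal L_Kg$, $d\Omega$ and $d\Sigma$ are constant multiples of $\bar\epsilon\Gamma_{(M}\nabla_{N)}\epsilon$, $\bar\epsilon\Gamma_{(2)}\wedge\nabla\epsilon$ and $\bar\epsilon\Gamma_{(5)}\wedge\nabla\epsilon$. We keep the components of these relations that give $dF$, together with $(d\Omega)_{012}=0$ and $(d\Omega)_{013}=0$. They form an identity
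$$
(dF,0,0)=\mathcal B\,\nabla\epsilon, \tag{2.6}
$$
where $\mathcal B$ is an algebraic linear map on vector-spinors.

**Lemma 1.** *At $\ell=0$ the map $\mathcal B$ is injective on vector-spinors of the form (2.3). If the only non-zero entry of $\mathcal B\chi$ is its five-form $\beta$, then $*\beta\in\Lambda^2_{14}$.*

*Proof.* The last two entries of $\mathcal B\chi$ are non-zero multiples of
$$(\bar\zeta\gamma_3\zeta)\,\eta^T\lambda\qquad\text{and}\qquad(\bar\zeta\gamma_2\zeta)\,\eta^T(2\lambda+\lambda').$$
Suppose they vanish. Since the $\tau^a\eta$ span $\eta^\perp$, at any given point $\chi$ has the form (2.4) for some choice of first derivatives of $p,q,\eta$. So (2.6) applies to it.

If the first three entries also vanish, then $dp=dq=d|\eta|=0$ at that point. The remaining entries are then $d\phi$ and $d{*\phi}$. By the pointwise classification of $G_2$ torsion [12], $d\phi=0$ implies $*d{*\phi}\in\Lambda^2_{14}$, and $d\phi=d{*\phi}=0$ implies $\nabla\eta=0$. ∎

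*Field equations*

For any $x$-independent metric, split the tangent bundle into the span of the $\partial_\mu$ and its orthogonal complement. Consider the connection which makes the $\partial_\mu$ parallel and is the Levi-Civita connection of $M$ on the complement. It is pulled back from seven dimensions, so its $X_8$ vanishes.

Transgression to this connection gives $X_8=dX_7$. The form $X_7$ is covariant under $\mathbb G$, diffeomorphisms of $M$ and the shifts $x^\mu\to x^\mu+k^\mu(y)$, $y\in M$. The three-form equation can therefore be written as
$$
d\mathcal G+\tfrac12G\wedge G=0, \tag{2.7}
$$
where the seven-form $\mathcal G=*G+\dots$ is local and has the same covariance.

A $\mathbb G$-invariant form has no legs along the $x^\mu$. On the background (2.2), $\mathcal G$ is thus a top form on $M$, and (2.7) holds identically.

Let $E^{MN}=0$ be the metric equation. Invariance of the action at first order in $\Psi$ gives [9]
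$$
(\mathcal K\mathcal D\epsilon)^M=c_0\,E^{MN}\Gamma_N\epsilon+\ell^6(\text{terms linear in }E),\qquad c_0\neq0, \tag{2.8}
$$
where $\mathcal K\Psi=0$ is the linearized gravitino equation. By $\mathbb G$-invariance each row of $E$ is a vector tangent to $M$ or along a single $\partial_\mu$. Clifford multiplication by a non-zero vector of this kind is invertible. Looking at the lowest non-zero coefficient of $E$, we conclude that
$$
\chi=O(\ell^n)\quad\Longrightarrow\quad E=O(\ell^n). \tag{2.9}
$$

### 2.3. Corrected bilinears

The main step is to show that (2.6) can be deformed.

**Lemma 2.** *There are local expressions*
$$\hat F=(\hat f_1,\hat f_2,\hat f_3,\hat\phi,\hat\psi)=F+O(\ell^6)$$
*and a local linear differential operator $\hat{\mathcal B}=\mathcal B+O(\ell^6)$ such that, whenever $E=O(\ell^n)$ with $n\ge1$,*
$$
(d\hat F,0,0)=\hat{\mathcal B}\chi+O(\ell^{n+1}). \tag{2.10}
$$

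*Proof.* Suppose first that $E=0$. We take $\hat f_1,\hat f_2,\hat f_3$ to be $\hat K^0,\hat K^3,\hat\Omega_{01}$, normalized as in (2.5). The first three and last two entries of (2.10) are then components of (2.1). The algebra does not directly supply a corrected $\Sigma$. We construct one by varying (2.7) twice.

*First variation.* Let $\Psi$ be a commuting solution of $\mathcal K\Psi=0$, let $\epsilon$ be any $x$-independent spinor, and let $\theta_1,\theta_2$ be Grassmann constants. The background with gravitino $\theta_1\Psi$ is an exact solution. So is its transform with parameter $\theta_2\epsilon$. The $\theta_2\theta_1$ component of (2.7) for the transformed solution reads
$$
d\mathcal W=0,\qquad \mathcal W(\epsilon,\Psi)=\mathcal G'\big[N_g(\epsilon,\Psi),N_{\mathcal C}(\epsilon,\Psi)\big]+\mathcal G_2(\mathcal D\epsilon,\Psi). \tag{2.11}
$$
Here $\mathcal G'$ is the linearization of the bosonic part of $\mathcal G$. The form $\mathcal G_2$ comes from the fermion bilinears in $\mathcal G$, so it is antisymmetric in its two commuting arguments.

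In uncorrected supergravity, $\mathcal W=d\mathcal S_0+\mathcal R(\epsilon,\mathcal K\Psi)$ for any metric. Here $\mathcal S_0$ is a non-zero multiple of $\bar\epsilon\Gamma_{(5)}\wedge\Psi$ and $\mathcal R$ is algebraic (Appendix A.2). In the corrected theory the local expression
$$\mathcal W_+=\mathcal W-d\mathcal S_0-\mathcal R(\epsilon,\mathcal K\Psi)$$
therefore carries an explicit factor $\ell^6$. On shell it is closed for every $\epsilon$.

From now on keep only the components with one or two legs along the $x^\mu$. For $\mathcal W_+$ these are forms of degree 6 and 5 on $M$. The homotopy operator $h$ of Appendix A.1, applied to the argument $\epsilon$, gives
$$
\mathcal W=d\mathcal S,\qquad \mathcal S=\mathcal S_0+h\mathcal W_+ . \tag{2.12}
$$

*Second variation.* Take $\epsilon=\zeta\otimes\eta$ with $\eta$ arbitrary, and set $\Psi=\mathcal D\epsilon$. This solves $\mathcal K\Psi=0$ by (2.8). The term $\mathcal G_2$ in (2.11) vanishes by antisymmetry.

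There is no $\mathbb G$-invariant quadratic form in $\zeta$, because the only 3-d scalar, $\bar\zeta\gamma_3\zeta$, is odd under the reflection of $x^3$. Hence $\hat K^a=0$, and $\hat K$ generates a shift of the $x^\mu$.

By (2.1) and the covariance and gauge invariance of $\mathcal G$, the first term in (2.11) is $\mathcal L_{\hat K}\mathcal G$. This vanishes, since the background $\mathcal G$ is a form on $M$. Thus
$$
d\,\mathcal S(\epsilon,\mathcal D\epsilon)=0\qquad\text{for every }\eta .
$$

Now $\mathcal S_0(\epsilon,\nabla\epsilon)$ is a multiple of $d\Sigma$. The difference $\mathcal S(\epsilon,\mathcal D\epsilon)-\mathcal S_0(\epsilon,\nabla\epsilon)$ is therefore closed, quadratic in $\eta$ and explicitly $O(\ell^6)$. Polarize it, apply $h$ to one argument, and set the two arguments equal. After normalizing $\mathcal S$, the result is
$$
\mathcal S(\epsilon,\chi)=d\hat\Sigma,\qquad \hat\Sigma=\Sigma+O(\ell^6), \tag{2.13}
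$$
with $\hat\Sigma$ local. Its components define $\hat\phi$ and $\hat\psi$, and (2.13) supplies the two missing entries of (2.10).

*Approximate solutions.* The formulas for $\hat F$ and $\hat{\mathcal B}$ make sense off shell. By (2.6), the local expression $(d\hat F,0,0)-\hat{\mathcal B}\chi$ carries an explicit factor $\ell^6$. A change of the background at order $\ell^n$ therefore does not affect it modulo $\ell^{n+1}$.

If $E=O(\ell^n)$, Appendix A.3 provides such a change which makes the Taylor series of $E$ at any chosen point $O(\ell^{n+1})$. The argument above used only local identities, so it applies to Taylor series modulo $\ell^{n+1}$. This proves (2.10) at every point. ∎

### 2.4. Equations for a closed three-form

At $\ell=0$ the map $(p,q,|\eta|,\phi)\mapsto(\hat f_1,\hat f_2,\hat f_3,\hat\phi)$ is algebraic and invertible, by (2.5). The full map therefore has a local inverse, found by iteration. We use the hatted fields as new variables. When $\hat f_i=1$, the remaining form is
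$$
\hat\psi=*_{\hat\phi}\hat\phi+\sum_{k\ge6}\ell^k\xi_k[\hat\phi]. \tag{2.14}
$$
Each $\xi_k$ is a universal covariant polynomial, with $k$ derivatives, in $\hat\phi$ and the curvature of its metric.

**Theorem 1.** *Assume (a)–(c). For backgrounds (2.2), the equation $\mathcal D\epsilon=0$ is equivalent to*
$$
d\hat f_i=0,\qquad d\hat\phi=0,\qquad d\hat\psi=0, \tag{2.15}
$$
*and it implies all the field equations. Moreover, if $\hat f_i=1$, $d\hat\phi=0$ and $d\hat\psi=\ell^n\beta+O(\ell^{n+1})$, then $*\beta\in\Lambda^2_{14}$ with respect to $\phi_0$.*

*Proof.* If $\chi=0$, then $E=0$ by (2.9), and $d\hat F=0$ by Lemma 2.

Otherwise $\chi=\ell^m\chi_m+\dots$ with $m\ge1$ and $\chi_m\ne0$. Then (2.9) and Lemma 2 give
$$
(d\hat F,0,0)=\ell^m\,\mathcal B\chi_m+O(\ell^{m+1}).
$$
By Lemma 1, $\mathcal B\chi_m\neq0$. So $\chi$ and $d\hat F$ begin at the same order, which proves the equivalence. The last assertion is the second part of Lemma 1. ∎

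We set $\hat f_i=1$. Other constants amount to rescaling $\eta$ and the $x^\mu$, and in type IIA to changing the string coupling. In M-theory, $p=q$ implies $\hat f_1=\hat f_2$ by 4-d Lorentz covariance. The iteration then preserves $p=q$, so the solution has 4-d Poincaré invariance.

By (2.15), the torsion forms of the original structure are $d\phi=d(\phi-\hat\phi)$ and $d{*\phi}=d(*\phi-\hat\psi)$. The primitives are local and $O(\ell^6)$. This is the exactness property required in [6].

## 3. Corrections to complete $G_2$ manifolds

### 3.1. Existence to all orders

Let $(M,\phi_0)$ be complete and torsion-free, with positive injectivity radius and
$$
|\nabla^jR_{abcd}|\le c_j\,(1+\varrho)^{-2-j},\qquad j\ge0, \tag{3.1}
$$
where $\varrho$ is the distance from a fixed point. This class contains all compact and all asymptotically conical $G_2$ manifolds. It also contains the asymptotically locally conical ones, such as the BGGG metric and the families of [13], and the products of a circle with smooth conifolds.

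Let $\mathcal H$ be the space of smooth tensors that lie in $L^2$ together with all their covariant derivatives. Let $\Pi$ be the $L^2$ projection onto the closure of the space of three-forms $db$, with $b$ compactly supported. We use the following standard facts about complete manifolds of bounded geometry [14].

- Elements of $\mathcal H$ are bounded and vanish at infinity, together with all derivatives. Hence $\mathcal H$ is closed under products.
- For forms, $\mathcal H$ is the common domain of all powers of the Hodge Laplacian $\Delta$. Since $\Pi$ commutes with $\Delta$, it preserves $\mathcal H$.
- $L^2$ harmonic forms are closed and coclosed, and so are orthogonal to the image of $\Pi$.

**Theorem 2.** *Assume (a)–(c). There is a unique series*
$$
\hat\phi=\phi_0+\sum_{n\ge6}\ell^ny_n,\qquad y_n\in\mathcal H,\quad \Pi y_n=y_n,\quad y_n\in\Lambda^3_{27}, \tag{3.2}
$$
*which solves (2.15) with $\hat f_i=1$. It defines a solution of the corrected field equations with four supercharges. Every coefficient of the corrections to the metric and warp factors belongs to $\mathcal H$.*

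The conditions in (3.2) fix the freedom to add a classical infinitesimal deformation at each order. In particular, $\hat\phi$ has the same periods as $\phi_0$.

*Proof.* Suppose the terms below order $n$ have been chosen so that $d\hat\psi=O(\ell^n)$. Let $*s_n$ be the $\ell^n$ coefficient of $\hat\psi$ computed with $y_n=0$.

We first check that $s_n\in\mathcal H$. The term $\xi_n[\phi_0]$ and its derivatives are $O(\varrho^{-n})$ by (3.1). Ricci flatness bounds the volume growth by $\varrho^7$, and $2n>7$, so this term lies in $\mathcal H$. Every other term has a factor $\nabla^jy_m$ with $m<n$, multiplied by tensors that are bounded with all derivatives. These terms also lie in $\mathcal H$.

Adding $\ell^ny$ to $\hat\phi$ changes $s_n$ by $(\frac43\pi_1+\pi_7-\pi_{27})y$, where $\pi_i$ are the $G_2$ projectors [12]. We must therefore solve
$$
dy=0,\qquad d^\dagger\big[s_n+(\tfrac43\pi_1+\pi_7-\pi_{27})y\big]=0 . \tag{3.3}
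$$
We claim that $y=\Pi s_n$ is a solution. It is closed, lies in $\mathcal H$, and satisfies $d^\dagger y=d^\dagger s_n$. So it suffices to show that it has type 27.

By Theorem 1, the coclosed two-form $b=d^\dagger s_n$ has type 14. For such a form $db$ has type 27 [6,12]. Since $\Delta y=db$ and $\Delta$ commutes with the projectors, $y'=(\pi_1+\pi_7)y$ is an $L^2$ harmonic form. It is then orthogonal to $y$, so
$$\|y'\|^2=\langle y,y'\rangle=0 .$$
This proves the claim and completes the induction.

The difference of two admissible choices of $y_n$ is coclosed by (3.3) and lies in the image of $\Pi$. It is therefore zero.

Theorem 1 now gives the field equations, and the Killing spinor equation for all $\zeta$. The original fields are local in $\hat\phi$, so the estimate used for $s_n$ applies to them as well. ∎

### 3.2. Corrected form of the first-order equations

By uniqueness, $\hat\phi$ has every symmetry of $\phi_0$. Suppose a compact symmetry group acts with principal orbits of codimension one. Let $t$ be the normal distance from one orbit in the metric of $\hat\phi$. As in [15], write
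$$
\hat\phi=dt\wedge\omega+\rho,\qquad *\hat\phi=\tfrac12\omega\wedge\omega-dt\wedge\tilde\rho ,
$$
where $\tilde\rho$ is an algebraic function of $\rho$. The invariant forms $\omega,\rho$ have finitely many components $\varphi^a(t)$. The $dt$ components of (2.15) are
$$
\dot\rho=d_6\omega,\qquad \omega\wedge\dot\omega=-d_6\tilde\rho+O(\ell^6).
$$
In six dimensions, wedging with $\omega$ maps two-forms isomorphically onto four-forms. Hence
$$
\dot\varphi^a=V^a(\varphi)+\sum_{k\ge6}\ell^kB^a_k(\varphi,\dot\varphi,\ddot\varphi,\dots), \tag{3.4}
$$
with finitely many derivatives in each $B_k$.

We now reduce the order as proposed in [1]. Substitute (3.4) and its $t$-derivatives into the lowest term that still contains derivatives. This makes that term algebraic and otherwise changes only higher orders. Iterating gives (1.1), with sources that depend on the orbit type but not on the particular solution.

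The same substitution makes every local function of $\hat\phi$ algebraic in $\varphi^a$. So the form (1.1) is preserved by local changes of scheme. This proves the conjecture of [1] for all cohomogeneity-one manifolds covered by Theorem 2.

## 4. Corrections to metrics with $S^3\times S^3$ orbits

### 4.1. General ansatz

Let $\sigma_i,\tilde\sigma_i$ be left-invariant forms on two copies of $SU(2)$, with $d\sigma_1=-\sigma_2\wedge\sigma_3$, etc. The ansatz of [1,3] has the orthonormal frame
$$
e^0=\frac{dr}{C},\quad e^{1,2}=A(\sigma_{1,2}-\tilde\sigma_{1,2}),\quad e^3=D(\sigma_3-\tilde\sigma_3),\quad \tilde e^{1,2}=B(\sigma_{1,2}+\tilde\sigma_{1,2}),\quad \tilde e^3=C(\sigma_3+\tilde\sigma_3)
$$
and the three-form
$$
\hat\phi=e^0\wedge e^i\wedge\tilde e^i+{\rm Re}\,\big[(e^1+i\tilde e^1)\wedge(e^2+i\tilde e^2)\wedge(e^3+i\tilde e^3)\big]. \tag{4.1}
$$
This form is closed precisely when
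$$
(ABC)'=\frac D2,\qquad (A^2D)'=\frac{AB}C+\frac D2,\qquad (B^2D)'=\frac{AB}C-\frac D2 . \tag{4.2}
$$
It then equals (cf. [15])
$$
P\,(\tilde\sigma_{123}-\sigma_{123})+d\big[X(\sigma_1\wedge\tilde\sigma_1+\sigma_2\wedge\tilde\sigma_2)+Y\sigma_3\wedge\tilde\sigma_3\big], \tag{4.3}
$$
$$
P=2ABC-(A^2-B^2)D,\qquad X=(A^2+B^2)D,\qquad Y=2ABC+(A^2-B^2)D .
$$

The corrected solution stays within this ansatz. It is invariant under $SU(2)^2$, under simultaneous rotations of the indices $1,2$, and under the sign change of the indices $2,3$. The only invariant two-forms are those in the bracket in (4.3). Since the periods are unchanged, averaging a primitive over the symmetry group shows that $\hat\phi$ has the form (4.3). Finally, $P$, $X$, $Y$ and $dX/dY=AB/(CD)$ determine $A,B,C,D$, and $dY=2D\,dr$ determines $r$.

The three equations (4.2) leave one combination of the four derivatives free. They are equivalent to
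$$
\begin{aligned}
A'&=\frac14\Big(\frac{B^2-A^2+D^2}{BCD}+\frac1A\Big)+AJ, &\qquad C'&=\frac14\Big(\frac C{B^2}-\frac C{A^2}\Big)-2CJ,\\
B'&=\frac14\Big(\frac{A^2-B^2+D^2}{ACD}-\frac1B\Big)+BJ, & D'&=\frac{A^2+B^2-D^2}{2ABC}-2DJ,
\end{aligned} \tag{4.4}
$$
with $J$ arbitrary. The case $J=0$ is the torsion-free system of [3].

The component of $d{*\hat\phi}$ along $dr\wedge\sigma_1\wedge\tilde\sigma_1\wedge\sigma_2\wedge\tilde\sigma_2$ is $(4A^2B^2)'$ plus terms without derivatives. It vanishes at $J=0$, so it equals $16A^2B^2J$. This component of $d\hat\psi=0$, after reduction of order, gives
$$
J=\sum_{k\ge6}\ell^kJ_k(A,B,C,D). \tag{4.5}
$$
The connection coefficients are linear in derivatives and Laurent polynomial in $A,B,C,D$. So each $J_k$ is a Laurent polynomial, homogeneous of degree $-k-2$.

Conversely, every formal solution of (4.4), (4.5) is supersymmetric. By Theorem 1, a lowest non-zero coefficient of $d\hat\psi$ would be dual to an invariant two-form of type 14. Such a two-form is a multiple of $e^1\wedge\tilde e^1+e^2\wedge\tilde e^2-2e^3\wedge\tilde e^3$. Its dual has a non-zero component in the direction just set to zero, a contradiction.

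Thus a single function describes the corrections at all orders, as the Kähler potential does for conifolds.

### 4.2. BSGPP solution

For $D=A$, $C=B$ the symmetry is enhanced to $SU(2)^3$. The isotropy group of a principal orbit acts on the tangent space as $1+3+3$. The only invariant two-form is $e^i\wedge\tilde e^i$, which has type 7.

Take $\hat\phi=\phi_0$ and $\hat f_i=1$. By Theorem 1, a lowest non-zero coefficient of $d\hat\psi$ would be dual to an invariant two-form of type 14. There is none. Hence
$$
A^2=D^2=r,\qquad B^2=C^2=\frac r3\Big[1-\Big(\frac{r_0}r\Big)^{3/2}\Big] \tag{4.6}
$$
*is a solution to all orders in $\ell$.* The same holds for the cone $r_0=0$ away from its tip.

In the original variables the metric does change, as found in [1,4]. Up to diffeomorphisms and a shift of $r_0$, the whole change is the local redefinition of section 2.4. At every order it is a polynomial in $\phi_0$, the classical curvature and its covariant derivatives.

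### 4.3. BGGG solution

Put $u=r^2-1$ and $v=r^2-9$. The uncorrected solution is
$$
A_0^2=\frac{(r-1)(r+3)}8,\quad B_0^2=\frac{(r+1)(r-3)}8,\quad C_0^2=\frac{2v}{3u},\quad D_0^2=\frac{r^2}6,\qquad r\ge3 .
$$
We now return to the scheme of [1], with its expansion parameter $\varepsilon\propto\ell^6$, in order to use the sources computed there.

Write $A=A_0e^{\varepsilon a}$, and similarly for $B,C,D$. We leave the radial gauge free by taking $e^0=e^{\varepsilon n}dr/C$. The linearized equations are
$$
\begin{aligned}
a'&=-\Big(\frac1{2r}+\frac1{r-1}+\frac1{r-3}\Big)a+\frac b{2r}-\frac c{r+3}+\frac d{r-3}+\frac{(r+1)\,n}{(r-1)(r+3)}+J^1,\\
b'&=\frac a{2r}-\Big(\frac1{2r}+\frac1{r+1}+\frac1{r+3}\Big)b-\frac c{r-3}+\frac d{r+3}+\frac{(r-1)\,n}{(r+1)(r-3)}+J^2,\\
c'&=\frac{4a}{(r-1)(r+3)}-\frac{4b}{(r+1)(r-3)}+\frac{8rn}{uv}+J^3,\\
d'&=\frac{2a}{r-3}+\frac{2b}{r+3}-\frac cr-\frac{5r^2-9}{rv}\,d+\frac nr+J^4 .
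\end{aligned} \tag{4.7}
$$
(The coefficient of $b$ in the third equation is misprinted in [1].) We take the $R^4$ sources from section 4.4 of [1]. In terms of $u$ and $\kappa=1024/27$ they are
$$
\begin{aligned}
J^{1,2}&=-\kappa u^{-8}\big[r(u^3+60u^2-432u-896)\mp(26u^3+136u^2+480u+448)\big],\\
J^3&=-2\kappa ru^{-8}(3u^3-92u^2+896u+1568),\\
J^4&=2\kappa ru^{-8}(5u^3+28u^2+32u-224).
\end{aligned} \tag{4.8}
$$

*Reduction to quadratures*

The homogeneous system has two first integrals:
$$
\begin{aligned}
I_1&=4v(a+b+c)-r(r-1)(r+3)(2a+d)+r(r+1)(r-3)(2b+d),\\
I_2&=\frac a{r+3}-\frac b{r-3}+\frac{r^2-3}v\,c .
\end{aligned} \tag{4.9}
$$
The first is proportional to the variation of $P$. When we differentiate (4.9) and use (4.7), all terms in $a,b,c,d,n$ cancel. So $I_1'$ and $I_2'$ are given by (4.9) with $(a,b,c,d)$ replaced by $(J^1,J^2,J^3,J^4)$.

Choose the gauge $a+b+c=0$, which keeps the bolt at $r=3$. Then (4.9) and the sum of the first three equations in (4.7) give
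$$
\begin{gathered}
c=\frac{2d}u+\frac{I_1+2(r^2-3)vI_2}{2r^2u},\qquad a+b=-c,\qquad a-b=\frac{vI_2}r-rc,\\
n=-d-\frac v{2r}(J^1+J^2+J^3).
\end{gathered} \tag{4.10}
$$
The last equation in (4.7) becomes
$$
(v^3d)'=-\frac{3v^2}{2r^3}\big(3I_1+2v^2I_2\big)+v^3\Big[J^4-\frac v{2r^2}(J^1+J^2+J^3)\Big]. \tag{4.11}
$$
For arbitrary sources the system is thus solved by three integrations. The same linear operator appears at every order in $\ell$, so this reduction applies at all orders.

*Corrected form of the metric*

Inserting (4.8), we find
$$
\frac{dI_1}{du}=-\frac{2\kappa}{u^8}\,(42u^4-100u^3+2512u^2-4320u-10304),\qquad
\frac{dI_2}{du}=\frac\kappa{u^8}\,(-3u^3+103u^2+60u-112).
$$
We require $I_1(\infty)=0$, which preserves the period $P$, and $I_2(\infty)=0$, which preserves the asymptotic radius of the circle. Then
$$
I_1=\kappa\Big(\frac{28}{u^3}-\frac{50}{u^4}+\frac{5024}{5u^5}-\frac{1440}{u^6}-\frac{2944}{u^7}\Big),\qquad
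I_2=\kappa\Big(\frac3{4u^4}-\frac{103}{5u^5}-\frac{10}{u^6}+\frac{16}{u^7}\Big). \tag{4.12}
$$
Equation (4.11) is integrated by partial fractions in $u$. Regularity at the bolt, $u=8$, fixes the last constant:
$$
d=\kappa\,\frac{\mathcal F(u)-\mathcal F(8)}{(u-8)^3}, \tag{4.13}
$$
$$
\begin{aligned}
\mathcal F(u)={}&-\frac{6561}2\ln\Big(1+\frac1u\Big)+\frac{1240029}{40(u+1)}-\frac{277261}{10u}+\frac{147222}{5u^2}-\frac{152232}{5u^3}\\
&+\frac{164576}{5u^4}-\frac{260352}{5u^5}+\frac{141312}{u^6}-\frac{212992}{u^7}.
\end{aligned}
$$
Equations (4.10), (4.12) and (4.13) give the complete $R^4$ correction.

The right side of (4.11) has a double zero at $r=3$, so all five functions are analytic for $r\ge3$. At the bolt $I_1=201/80$, and
$$
a=d=-\frac{67}{2880},\qquad b=c=\frac n2=\frac{67}{5760}.
$$
Thus the bolt stays round and no conical singularity appears. At infinity all five functions are $O(r^{-6})$.

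As a check, drop the homogeneous term $\mathcal F(8)$ and remove the leading term of $n$ by the shift $\delta r=\frac{79}{56}\kappa r^{-7}$. This gives
$$a\simeq b\simeq\frac{7424}{189\,r^8},\qquad c\simeq\frac{256}{9\,r^8},\qquad d\simeq-\frac{32000}{189\,r^8},$$
in agreement with the large-$r$ series of [1].

*Scheme dependence*

The combination $d-v(a+b+c)/(2r^2)$ is invariant under reparametrizations of $r$. By (4.13) it contains the term
$$
124416\,\frac{\ln(r^2-1)}{(r^2-9)^3}. \tag{4.14}
$$
A local field redefinition changes this combination by an algebraic function of $r$. A homogeneous solution has constant $I_1,I_2$, so by (4.11) it contributes only rational functions and $v^{-3}\ln r$. Neither can cancel (4.14). In contrast to the BSGPP metric, the BGGG metric is therefore corrected in every local scheme.

## Appendix A. Identities used in section 2

### A.1. Identically closed forms

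The following is a covariant form of the lemma of [10]. Let $Q$ be a linear differential operator from sections of a bundle with connection to $k$-forms on $M^7$, with $k<7$. *If $d\circ Q=0$, then $Q=d\circ hQ$, where $hQ$ depends linearly, locally and covariantly on the coefficients of $Q$.*

Write $Q$ in terms of symmetrized covariant derivatives. Let $Q_m(w)$ be its top symbol, a polynomial of degree $m$ in the covector $w$. Put $\delta=\sum_a i_{e_a}\,\partial/\partial w_a$. On such symbols,
$$
\delta(w\wedge Q_m)+w\wedge\delta Q_m=(m+7-k)\,Q_m .
$$
Closure implies $w\wedge Q_m=0$, so $Q_m=w\wedge\delta Q_m/(m+7-k)$.

Subtract from $Q$ the exterior derivative of the operator with symbol $\delta Q_m/(m+7-k)$. The remainder is closed and has lower order. Repeat this step. At order zero the same formula shows that the remainder vanishes.

Let $hQ$ be the sum of the operators whose derivatives were subtracted. These steps can be applied order by order to any $Q$, closed or not. So $h$ is also defined off shell.

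### A.2. Variation of the classical seven-form

In 11-d supergravity [16], the Hodge dual of $\mathcal G$ is proportional to
$$
G^{PQRS}+k_0\big(\bar\Psi_M\Gamma^{MNPQRS}\Psi_N+12\,\bar\Psi^{[P}\Gamma^{QR}\Psi^{S]}\big),\qquad k_0\ne0 .
$$
The first and last terms form the supercovariant field strength, so $\delta G^{PQRS}=-24k_0\nabla^{[P}(\bar\epsilon\Gamma^{QR}\Psi^{S]})$.

Put $\Psi_{MN}=\nabla_{[M}\Psi_{N]}$. At $G=0$, the variation linear in $\Psi$ is
$$
2k_0\nabla_M\big(\bar\epsilon\,\Gamma^{MNPQRS}\Psi_N\big)-2k_0\,\bar\epsilon\,\big(\Gamma^{PQRSMN}\Psi_{MN}+12\,\Gamma^{[PQ}\Psi^{RS]}\big). \tag{A.1}
$$
The first term is dual to a non-zero multiple of $d(\bar\epsilon\Gamma_{(5)}\wedge\Psi)$.

The gravitino equation is algebraically equivalent to $\Gamma^N\Psi_{MN}=0$. Multiplying this relation by $\Gamma^{PQRSM}$ and by $\Gamma^{PQR}$ gives
$$
\Gamma^{PQRSMN}\Psi_{MN}=4\,\Gamma^{[PQR|M|}\Psi_M{}^{S]}=-12\,\Gamma^{[PQ}\Psi^{RS]} .
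$$
The second term of (A.1) is therefore an algebraic linear function of $\mathcal K\Psi$, as claimed in section 2.3.

### A.3. Extension of approximate solutions

Let $E=\ell^nE_n+\dots$ with $n\ge1$. By diffeomorphism invariance, $E_n$ is conserved in the Ricci-flat metric at $\ell=0$. We show that its Taylor series at a point of $M$ can be cancelled by the linearized Einstein tensor of a $\mathbb G$-invariant perturbation.

Use normal coordinates $y$ and proceed degree by degree. The lowest remaining term $T_{MN}$ is a homogeneous polynomial with $T_{\mu a}=0$ and $\partial^aT_{ab}=0$. Choose an invariant polynomial $k_{MN}$, two degrees higher, with $\partial^2k_{MN}=T_{MN}$. Then $\partial^ak_{ab}$ is harmonic.

Every harmonic polynomial vector is the divergence of a harmonic symmetric tensor. Indeed, harmonic polynomials are dual to the ring $R[w]/(w^2)$, and the transpose of the divergence is $V_a\mapsto w_{(a}V_{b)}$. This map is injective because the ring has no zero divisors.

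We may therefore arrange $\partial^ak_{ab}=0$. The trace reverse of $k$ is then in de Donder gauge, and its flat linearized Einstein tensor is $-\frac12T_{MN}$. A suitable multiple cancels $T_{MN}$. The new error is again conserved and has higher degree, which completes the induction.

## References

[1] S. Frolov and A. A. Tseytlin, "$R^4$ corrections to conifolds and $G_2$-holonomy spaces," hep-th/0111128.

[2] R. L. Bryant and S. Salamon, Duke Math. J. 58 (1989) 829. G. W. Gibbons, D. N. Page and C. N. Pope, Commun. Math. Phys. 127 (1990) 529.

[3] A. Brandhuber, J. Gomis, S. S. Gubser and S. Gukov, "Gauge theory at large N and new $G_2$ holonomy metrics," hep-th/0106034.

[4] H. Lü, C. N. Pope, K. S. Stelle and P. K. Townsend, "Supersymmetric deformations of $G_2$ manifolds from higher-order corrections to string and M-theory," hep-th/0312002; "String and M-theory deformations of manifolds with special holonomy," hep-th/0410176.

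[5] D. Nemeschansky and A. Sen, Phys. Lett. B 178 (1986) 365. H. Lü, C. N. Pope and K. S. Stelle, "Higher-order corrections to non-compact Calabi–Yau manifolds in string theory," hep-th/0311018.

[6] K. Becker, D. Robbins and E. Witten, "The $\alpha'$ expansion on a compact manifold of exceptional holonomy," arXiv:1404.2460.

[7] J. P. Gauntlett and S. Pakis, "The geometry of D=11 Killing spinors," hep-th/0212008.

[8] C. Imbimbo and D. Rosa, "The topological structure of supergravity: an application to supersymmetric localization," arXiv:1801.04940. P. Meessen and T. Ortín, "Local supersymmetry implies momentum map/Gauntlett–Pakis equations and vanishing generalized Komar forms," arXiv:2610.20931.

[9] R. Kallosh and T. Ortín, "Killing spinor identities," hep-th/9306085.

[10] R. M. Wald, "On identically closed forms locally constructed from a field," J. Math. Phys. 31 (1990) 2378.

[11] P. Benetti Genolini, F. Gaar, J. P. Gauntlett and J. Sparks, "Equivariant localization for higher derivative supergravity," arXiv:2604.08656. J. McOrist, "The heterotic superpotential and the $\alpha'$ expansion," arXiv:2610.36604.

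[12] M. Fernández and A. Gray, Ann. Mat. Pura Appl. 132 (1982) 19. R. L. Bryant, "Some remarks on $G_2$-structures," math/0305124.

[13] L. Foscolo, M. Haskins and J. Nordström, "Infinitely many new families of complete cohomogeneity one $G_2$-manifolds," arXiv:1805.02612; "Complete noncompact $G_2$-manifolds with ALC asymptotics," arXiv:2604.14704.

[14] M. P. Gaffney, Trans. Amer. Math. Soc. 78 (1955) 426. M. A. Shubin, "Spectral theory of elliptic operators on non-compact manifolds," Astérisque 207 (1992) 35.

[15] N. Hitchin, "Stable forms and special metrics," math/0107101. A. Brandhuber, "$G_2$ holonomy spaces from invariant three-forms," hep-th/0112113.

[16] E. Cremmer, B. Julia and J. Scherk, Phys. Lett. B 76 (1978) 409.
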